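\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Enforcer playing with an invisible losing set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the monotone $(1:b)$ Avoider-Enforcer $H$-game on $K_n$, Avoider tries not to claim a copy of a fixed graph $H$. The order of the threshold bias of this game has been open even for $H=K_4$. We determine it for all cliques and cycles, for all edge-transitive graphs, for all $2$-edge-connected regular graphs, and for almost all graphs. In each case it is $n^{1/m(H-e)}$, where $m$ is the maximum density and $e$ is any edge of $H$. We also show that in every monotone Avoider-Enforcer game Enforcer achieves the probabilistic intuition up to a logarithmic factor. Both results come from randomized strategies in which Enforcer chooses his target in advance and keeps it hidden.
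\end{abstract}

\section{Introduction}

Hidden information usually enters a combinatorial game through its rules. It can also serve as a tool for games with perfect information: a player makes a secret random choice, and if he then wins with positive probability against every strategy of the opponent, he has a winning strategy. We use this tool for Avoider-Enforcer games, the mis\`ere counterpart of Maker-Breaker games.

Let $X$ be a finite set, the \emph{board}, let $\cF\subseteq 2^X$ be a family of \emph{losing sets}, and let $b$ be a positive integer. In the \emph{monotone $(1:b)$ Avoider-Enforcer game} the players alternately claim free elements of $X$, and Avoider starts. In each turn Avoider claims at least one element, and Enforcer claims at least $b$ elements, or all free elements if fewer remain. Enforcer wins if Avoider ends up with all elements of a losing set, and otherwise Avoider wins. These rules were introduced by Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS}. Unlike the \emph{strict} rules~\cite{HKS}, under which the players claim exactly $1$ and $b$ elements, they guarantee a \emph{threshold bias} $f(\cF)$ such that Enforcer wins if and only if $b\le f(\cF)$.

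In the \emph{$H$-game} the board is $E(K_n)$ and the losing sets are the copies of a fixed graph $H$. We write $f_H(n)$ for its threshold bias, and we let
\[
m(H)=\max\{e(J)/v(J):\ J\subseteq H,\ v(J)\ge 1\}.
\]
Other versions of the $H$-game are well understood. The order of the Maker-Breaker threshold was found by Bednarska and {\L}uczak~\cite{BL}. Nenadov~\cite{N1} proved that the Waiter-Client threshold has order $n^{1/m(H)}$. This is the value predicted by the \emph{probabilistic intuition}, which compares a player's final set with a random set of density $1/b$.

The Avoider-Enforcer $H$-game has resisted such a description; see \cite[Section~4.6]{book}. In~\cite{HKSS} the path with two edges was solved, it was shown that $f_{K_3}(n)=\Theta(n^{3/2})$, and the question was raised how the monotone $H$-game is related to avoiding $H$ with one edge removed. Grzesik, Mikala\v{c}ki, Nagy, Naor, Patk\'os and Skerman~\cite{stars} solved the case of stars. Bednarska-Bzd\k{e}ga~\cite{BB} proved the upper bound $O(n^{1/m'(H)})$, where $m'(H)=\max_{J\subseteq H}(e(J)-1)/v(J)$, together with a general lower bound that does not match it. For the strict rules, Bednarska-Bzd\k{e}ga, Ben-Eliezer, Gishboliner and Tran~\cite{BBGT} obtained strong results on trees and unicyclic graphs. The related task of keeping Avoider's graph close to a forest is studied in~\cite{CEPT,Forcan}. To our knowledge, not even the exponent of $f_{K_k}(n)$ was known for any $k\ge4$.

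We take the general theme of randomized play with hidden information from the work of Clemens, Hamann, Mikala\v{c}ki, Mogge and Stojakovi\'c~\cite{phantom} on Maker playing against an invisible Breaker. Their strategies resemble ours in two ways. The invisible player commits to a random target, which the opponent cannot locate in time. The player who lacks information makes blind random moves, accepts that some of them fail, and shows that failures are rare. Here the rules hide nothing, and Enforcer takes both roles. He secretly chooses a losing set and conceals it among random decoys. He then selects the $b$ elements that he is obliged to claim without looking at his own secret.

\medskip

We start with the $H$-game. Define
\[
m^-(H)=\min_{e\in E(H)}m(H-e)\qquad\text{and}\qquad m^+(H)=\max_{e\in E(H)}m(H-e).
\]

\begin{theorem}\label{thm:H}
For every graph $H$ with at least two edges there are $c,C>0$ such that, for all large $n$,
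\[
c\,n^{1/m^+(H)}\ \le\ f_H(n)\ \le\ C\,n^{1/m^-(H)}.
\]
\end{theorem}

The lower bound is the main contribution, while the upper bound is a short application of the method of~\cite{BB}. The two bounds agree whenever $m(H-e)$ does not depend on $e$, and this covers the following graphs.

\begin{corollary}\label{cor:H}
Let $H$ be a graph with at least two edges.
\begin{enumerate}[label=(\alph*)]
\item If $H$ is edge-transitive, then $f_H(n)=\Theta(n^{1/m(H-e)})$ for any $e\in E(H)$.
\item If $H$ is regular and $2$-edge-connected, then $f_H(n)=\Theta(n^{v(H)/(e(H)-1)})$.
\item The formula in (b) holds for a $1-o(1)$ fraction of all labelled graphs $H$ on $h$ vertices, as $h\to\infty$.
\end{enumerate}
In particular, for every $k\ge3$,
\[
f_{K_k}(n)=\Theta\big(n^{\frac{2k}{(k+1)(k-2)}}\big)\qquad\text{and}\qquad f_{C_k}(n)=\Theta\big(n^{\frac{k}{k-1}}\big).
\]
\end{corollary}

For example, $f_{K_4}(n)=\Theta(n^{4/5})$, whereas the probabilistic intuition predicts $n^{2/3}$. Graphs with $m^-(H)<m^+(H)$ are not settled here; see the concluding remarks.

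We derive the lower bound from a winning criterion for all uniform families. For a probability distribution $\nu$ on $\cF$ and $T\subseteq X$, let $\nu[T]$ be the probability that a set drawn from $\nu$ contains $T$.

\begin{theorem}\label{thm:criterion}
Let $r\ge2$ and let $\cF$ be a family of $r$-element subsets of $X$. If some probability distribution $\nu$ on $\cF$ satisfies
\begin{equation}\label{eq:criterion}
\sum_{T\subseteq X,\ 1\le|T|\le r-1}\nu[T]^2\,(12r^2b)^{|T|}\ \le\ \frac1{4r},
\end{equation}
then Enforcer wins the monotone $(1:b)$ game on $(X,\cF)$.
\end{theorem}

The sum has no terms with $|T|=r$. This is where Enforcer gains over a random set: his target has to stay hidden only until one of its elements is left. The criterion gives the right order whenever the losing sets are evenly distributed.

\begin{corollary}\label{cor:uniform}
Fix $r\ge2$ and $K\ge1$. Let $\cF$ consist of $M$ sets of size $r$, with $M$ large. Suppose that, for $1\le j\le r-1$, every $j$-set lies in at most $KM^{1-j/(r-1)}$ of them. Then $f(\cF)=\Theta(M^{1/(r-1)})$. In particular, for fixed $k\ge3$, the game of avoiding a $k$-term arithmetic progression in $[n]$ has threshold bias $\Theta(n^{2/(k-1)})$.
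\end{corollary}

Finally, we drop all assumptions on the losing sets. Nenadov~\cite{N2} recently proved that Waiter achieves the probabilistic intuition in every Waiter-Client game, up to a constant factor. For Enforcer such a statement was known in particular games, for instance the Hamiltonicity game~\cite{KS}. We prove it for all games, with a logarithmic loss.

\begin{theorem}\label{thm:general}
Let $m\ge1$, and suppose that a uniformly random $m$-element subset of $X$ contains a member of $\cF$ with probability at least $1/2$. Then Enforcer wins the monotone $(1:b)$ game on $(X,\cF)$ whenever
\[
b\le\frac{|X|}{64\,m\,(1+\log m)}.
\]
\end{theorem}

\begin{corollary}\label{cor:factor}
Fix $k\ge3$ and let $n$ be a large multiple of $k$. The threshold bias of the game on $E(K_n)$ whose losing sets are the $K_k$-factors is $\Omega\big(n^{2/k}(\log n)^{-1-1/\binom k2}\big)$ and $O(n^{2/k})$.
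\end{corollary}

Several ingredients have earlier sources. Proving the existence of a winning strategy by random play goes back at least to Spencer~\cite{Spencer} and to~\cite{BL}. Secretly sampled random graphs were used in Maker-Breaker games by Ferber, Krivelevich and Naves~\cite{FKN}. Planting a set in random noise and estimating a second moment is a standard technique, used for instance in~\cite{MNSZ}. Our choice of moves from a stationary distribution resembles a device of Blum and Mansour~\cite{BM} in online learning.

\bigskip

\noindent\textbf{Organization.}
Section~\ref{sec:prelim} collects the tools we need. Avoider's strategy is given in Section~\ref{sec:avoider}. In Section~\ref{sec:enforcer} we describe Enforcer's strategies and prove all the results above. Section~\ref{sec:concluding} contains open problems.

\bigskip

\noindent\textbf{Notation.}
An element is \emph{free} if neither player has claimed it. For a graph $G$ we write $v(G)$ and $e(G)$ for its numbers of vertices and edges, and $e_G(U)$ for the number of edges inside $U\subseteq V(G)$. The indicator of an event is $\one[\cdot]$, and logarithms are natural. Constants in asymptotic notation may depend on $H$, $r$, $k$ and $K$.

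\section{Preliminaries}\label{sec:prelim}

The first lemma allows Enforcer to know Avoider's strategy and to use secret randomness.

\begin{lemma}\label{lem:determinacy}
Suppose that for every deterministic strategy of Avoider, Enforcer has a randomized strategy that beats it with positive probability. Then Enforcer has a winning strategy.
\end{lemma}

\begin{proof}
The game is finite, has perfect information and cannot end in a draw. If Enforcer has no winning strategy, then Avoider has a deterministic one, and she wins every play in which she follows it.
\end{proof}

We also use the standard maximal inequality for martingales.

\begin{lemma}\label{lem:maximal}
If $M_0,M_1,\dots,M_t$ is a non-negative martingale and $\lambda>0$, then $\Pr(\max_i M_i\ge\lambda)\le\E[M_0]/\lambda$.
\end{lemma}

\section{Avoider's strategy}\label{sec:avoider}

The following lemma is essentially due to Bednarska-Bzd\k{e}ga~\cite{BB}. We include its short proof.

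\begin{lemma}\label{lem:avoider}
Let $\cG$ be a family of non-empty subsets of $X$, each of size at most $r$. In the monotone $(1:b)$ game Avoider can claim exactly one element per turn, in such a way that before her last move she owns at most $\sum_{G\in\cG}(r/b)^{|G|}$ members of $\cG$.
\end{lemma}

\begin{proof}
Let $q=r/(b+r)$. A set $G\in\cG$ has weight $0$ if it contains an element of Enforcer. Otherwise it has weight $q^j$, where $j$ is the number of its free elements. The weight $w(x)$ of a free element $x$ is the total weight of the sets containing it. Avoider always claims one free element of minimum weight.

\smallskip

\textbf{Strategy discussion:}
Let $\Phi$ be the total weight of all sets. If Avoider claims an element of weight $w$, then $\Phi$ increases by $(q^{-1}-1)w=bw/r$. No weight decreases, so afterwards every free element has weight at least $w$. If the game continues beyond Enforcer's reply, then he has claimed at least $b$ such elements. Each set contains at most $r$ of them, so his move decreases $\Phi$ by at least $bw/r$. Hence before each move of Avoider we have $\Phi\le\sum_{G\in\cG}q^{|G|}\le\sum_{G\in\cG}(r/b)^{|G|}$. Every set that she owns contributes $1$ to $\Phi$.
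\end{proof}

\section{Enforcer's strategies}\label{sec:enforcer}

Throughout this section we fix a deterministic strategy of Avoider and a linear order on $X$. Suppose that it is Enforcer's turn and that $Y$ is the set of free elements. For $S\subsetneq Y$ with $|S|\ge b$, let $Q(S)$ be the set that Avoider would claim if Enforcer now claimed $S$. It is a non-empty subset of $Y\setminus S$, and we let $x(S)$ be its first element. Both depend on the play so far, which we omit from the notation.

In each strategy Enforcer secretly \emph{marks} some elements before the game. To \emph{test} an element means to look up whether it is marked. The test is \emph{positive} if it is, and \emph{negative} otherwise. The basic step is to test $x(S)$. If the test is positive, Enforcer claims $S$, and Avoider then takes a marked element. If it is negative, he adds $x(S)$ to $S$ and repeats the step. What remains is to choose the first $b$ elements of $S$, and the two strategies do this differently.

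\subsection{Losing sets of bounded size}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\ell=12r^2b$ and $p=1/\ell$. Enforcer draws a set $A\in\cF$ from $\nu$. Independently he draws a set $R$ of decoys, which contains each element of $X$ independently with probability $p$. He marks the elements of $A\cup R$.

\smallskip

\textbf{Stage I:} This stage lasts as long as the free set $Y$ satisfies $|Y|\ge\ell$ at the start of Enforcer's turn. For each $b$-element set $S\subseteq Y$ define a sequence as follows, starting with $S_0=S$. Call $S_i$ \emph{final} if
\[
|Y\setminus(S_i\cup Q(S_i))|<\ell.
\]
If $S_i$ is not final, put $x_{i+1}=x(S_i)$ and $S_{i+1}=S_i\cup\{x_{i+1}\}$. All these sets are proper subsets of $Y$, so the sequence is well defined, and it reaches a final set $S_\tau$, where $\tau=\tau(S)\ge0$. Let
\[
W(S)=\begin{cases}\{x_1,\dots,x_\ell\}&\text{if }\tau\ge\ell,\\ Y&\text{if }\tau<\ell.\end{cases}
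\]
In both cases $|W(S)|\ge\ell$. Consider the Markov chain on the $b$-element subsets of $Y$ that moves from $S$ to a uniformly random $b$-element subset of $W(S)$. This chain is finite, so we can fix a stationary distribution $\sigma$ for it. Note that $\sigma$ depends only on the play so far. Enforcer moves as follows.

\begin{itemize}
\item[(1)] He draws $S$ from $\sigma$, without looking at the marks.
\item[(2)] He tests $x_1,\dots,x_\tau$ in this order and stops at the first positive test. If it occurs at $x_{i+1}$, he claims $S_i$. If no test is positive, he claims $S_\tau$.
\end{itemize}

\textbf{Stage II:} Enforcer plays arbitrarily.

\smallskip

There is one \emph{exception}. Suppose that at the start of a turn in Stage~I, Avoider owns $r-1$ elements of $A$ and the remaining one is free. Then Enforcer claims all other free elements. This is legal because $\ell-1\ge b$. Avoider must then claim the last element of $A$, and she loses.

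\medskip

\textbf{Strategy discussion:}
We analyse the process in which the exception is ignored, and return to it at the end. Let $C$ and $D$ be the sets of elements with a positive and a negative test, respectively. Let $Z$ be the free set when Stage~I ends, so that $|Z|<\ell$. Stage~I may be empty, in which case $C=D=\varnothing$.

In the turn in which an element is tested, it is claimed by Enforcer if the test is negative, and by Avoider in her reply if the test is positive. Hence no element is tested twice, and $Z\cap(C\cup D)=\varnothing$. Also, by the definition of a final set, a turn is the last one of Stage~I if and only if it has no positive test.

We call a turn a \emph{failure} if the set $S$ drawn in (1) meets $A$.

\begin{claim}\label{clm:failure}
The probability that there is a failure is at most $3/8$.
\end{claim}

\begin{proof}
Call a turn \emph{productive} if it has a positive test at an element of $A$, or if it is the last turn of Stage~I. There are at most $r+1$ productive turns.

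Condition on $A$ and on all draws and tests before some turn of Stage~I. No element of $Y$ has been tested, so the elements of $Y\setminus A$ are marked independently with probability $p$. Let $s$ be the probability that $W(S)$ meets $A$, where $S$ is drawn from $\sigma$. Let $S'$ be a uniformly random $b$-element subset of $W(S)$. By stationarity $S'$ also has distribution $\sigma$. Therefore
\begin{equation}\label{eq:failure}
\Pr(\text{failure})=\Pr(S'\cap A\ne\varnothing)\le\E\left[\frac{b\,|W(S)\cap A|}{|W(S)|}\right]\le\frac{rb}{\ell}\,s.
\end{equation}

Now fix $S$ such that $W(S)$ meets $A$. If $\tau\ge\ell$, let $j\le\ell$ be the first index with $x_j\in A$. The turn is productive if $x_1,\dots,x_{j-1}$ are unmarked. If $\tau<\ell$, the turn is productive if all elements of $\{x_1,\dots,x_\tau\}\setminus A$ are unmarked. In both cases it suffices that at most $\ell-1$ given elements of $Y\setminus A$ are unmarked. This has probability at least $(1-1/\ell)^{\ell-1}\ge1/3$. So the turn is productive with probability at least $s/3$, and \eqref{eq:failure} gives
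\[
\Pr(\text{failure})\le\frac{3rb}{\ell}\,\Pr(\text{productive}).
\]
Taking expectations and summing over all turns, we see that the expected number of failures is at most $3rb(r+1)/\ell=(r+1)/(4r)\le3/8$.
\end{proof}

Next we show that Avoider is unlikely to save herself by leaving an element of $A$ until the end. Let $\cE$ be the event that $A\cap Z\ne\varnothing$ and $|A\cap C|\le r-2$.

\begin{claim}\label{clm:hidden}
We have $\Pr(\cE)\le1/2$.
\end{claim}

\begin{proof}
The \emph{transcript} of Stage~I is the list of all sets drawn in (1) and all results of tests. It determines the play, and also $C$, $D$ and $Z$. For any fixed set $B\subseteq X$, let $\Pr_B$ be the distribution of the transcript when the marked set is $B\cup R$. Write $\E_\varnothing$ for the expectation under $\Pr_\varnothing$.

The draws in (1) contribute the same factor to the probability of a transcript under every $\Pr_B$. The tests contribute $p^{|C\setminus B|}(1-p)^{|D|}\,\one[B\cap D=\varnothing]$. Hence $\Pr_B$ has density
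\[
L_B=\ell^{|B\cap C|}\,\one[B\cap D=\varnothing]
\]
with respect to $\Pr_\varnothing$. In particular, for all $B,B'\subseteq X$,
\begin{equation}\label{eq:density}
\E_\varnothing[L_B]=1\qquad\text{and}\qquad L_BL_{B'}=\ell^{|B\cap B'\cap C|}\,L_{B\cup B'}.
\end{equation}

For $y\in X$ define
\[
g_y=\sum_{B\in\cF,\ y\in B}\nu(B)\,L_B\,\one[|B\cap C|\le r-2].
\]
A union bound over $y\in A\cap Z$ gives $\Pr(\cE)\le\E_\varnothing\big[\sum_{y\in Z}g_y\big]$. Since $|Z|<\ell$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
\Pr(\cE)^2\le\ell\cdot\E_\varnothing\Big[\sum_{y\in Z}g_y^2\Big].
\end{equation}

Expand the squares, and consider the term for $B,B'\in\cF$ and $y\in B\cap B'$. It vanishes unless $y\in Z$ and $|B\cap C|\le r-2$. In that case $y\notin C$, and so
\[
|B\cap B'\cap C|\le\min\{|B\cap B'|,\,r-1\}-1.
\]
There are at most $r$ choices of $y$ for each pair $B,B'$. Thus \eqref{eq:density} and \eqref{eq:CS} give
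\[
\Pr(\cE)^2\le r\sum_{\substack{B,B'\in\cF\\ B\cap B'\ne\varnothing}}\nu(B)\nu(B')\,\ell^{\min\{|B\cap B'|,\,r-1\}}
\le r\sum_{1\le|T|\le r-1}\nu[T]^2\,\ell^{|T|}\le\frac14.
\]
The second inequality holds because each intersection $B\cap B'$ contains a set $T$ of size $\min\{|B\cap B'|,r-1\}$. The third one is \eqref{eq:criterion}.
\end{proof}

By the two claims, with probability at least $1/8$ there is no failure and $\cE$ does not occur. Suppose that this happens. Apart from the sets drawn in (1), Enforcer claims only unmarked elements in Stage~I. So he claims no element of $A$ in this stage.

If $A\cap Z=\varnothing$, then Avoider owns all of $A$. Otherwise $|A\cap C|=r-1\ge1$, and the remaining element of $A$ lies in $Z$. The last turn of Stage~I has no positive test. Hence at the start of that turn Avoider already owns $r-1$ elements of $A$, and the remaining one is free. So the exception applies in that turn or earlier. In both cases Enforcer wins, and Lemma~\ref{lem:determinacy} completes the proof.
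\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Let $\nu$ be uniform on $\cF$. We have $\sum_{|T|=j}\nu[T]=\binom rj$, and $\nu[T]\le KM^{-j/(r-1)}$ for $|T|=j\le r-1$. So the left-hand side of \eqref{eq:criterion} is at most
\[
K\sum_{j=1}^{r-1}\binom rj\big(12r^2b\,M^{-1/(r-1)}\big)^j.
\]
This is at most $1/(4r)$ if $b\le cM^{1/(r-1)}$ with $c=c(r,K)>0$ small enough.

For the upper bound, apply Lemma~\ref{lem:avoider} to the family of all $(r-1)$-element subsets of losing sets. If $b>r(rM)^{1/(r-1)}$, then Avoider owns none of them before her last move, and so she wins.

There are $\Theta(n^2)$ progressions of length $k$ in $[n]$. Each number lies in $O(n)$ of them, and each pair in $O(1)$. Thus the assumption holds with $r=k$ for every $k\ge3$.
\end{proof}

\subsection{The $H$-game}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Let $r=e(H)$, and let $\nu$ be the distribution of the image of $E(H)$ under a uniformly random injection $V(H)\to V(K_n)$. If $1\le|T|\le r-1$ and $\nu[T]>0$, then $T$ is the edge set of a copy of some $J\subseteq H$ that has no isolated vertices and satisfies $1\le e(J)\le r-1$. There are at most $n^{v(J)}$ copies of $J$, and each of them has $\nu[T]\le(v(H)/n)^{v(J)}$. So the left-hand side of \eqref{eq:criterion} is at most
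\[
\sum_J v(H)^{2v(J)}\,n^{-v(J)}\,(12r^2b)^{e(J)}.
\]
Each $J$ in this sum lies in some $H-e$, and hence $e(J)\le m^+(H)\,v(J)$. If $b\le c'n^{1/m^+(H)}$, it follows that $n^{-v(J)}b^{e(J)}\le(c')^{e(J)}$. Therefore \eqref{eq:criterion} holds for small enough $c'=c'(H)>0$, and Theorem~\ref{thm:criterion} gives the lower bound.

For the upper bound, let $b\ge2r^2n^{1/m^-(H)}$. For each $e\in E(H)$ choose $J_e\subseteq H-e$ with $e(J_e)/v(J_e)\ge m^-(H)$. Let $\cG$ consist of the edge sets of all copies of these $r$ graphs. Then
\[
\sum_{G\in\cG}(r/b)^{|G|}\le\sum_{e\in E(H)}n^{v(J_e)}(r/b)^{e(J_e)}\le r\cdot\frac1{2r}<1.
\]
By Lemma~\ref{lem:avoider}, Avoider can ensure that before her last move she has no copy of any $H-e$. Her last move adds one edge, so she does not complete a copy of $H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:H}]
In (a) all graphs $H-e$ are isomorphic, so $m^-(H)=m^+(H)$. For (b) and (c), write $h=v(H)$ and $r=e(H)$. It suffices to show that
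\begin{equation}\label{eq:balanced}
e_H(U)\le|U|\,(r-1)/h\qquad\text{for all }\varnothing\ne U\subsetneq V(H),
\end{equation}
because then $m(H-e)=(r-1)/h$ for every edge $e$. Note that \eqref{eq:balanced} follows for a given $U$ if $e_H(U)\le|U|r/h-1$.

If $H$ is $d$-regular and $2$-edge-connected, then at least two edges leave $U$. Hence $e_H(U)\le(d|U|-2)/2=|U|r/h-1$, which proves (b).

Now let $H$ be a uniformly random graph on $h$ labelled vertices. By Chernoff's inequality and a union bound, with probability $1-o(1)$ all degrees are $(1/2+o(1))h$ and every set $U$ has $e_H(U)\le|U|^2/4+o(h^2)$. In particular, $r/h=(1/4+o(1))h$. If $|U|\le h/4$, then $e_H(U)/|U|\le h/8$. If $h/4<|U|\le3h/4$, then $e_H(U)/|U|\le(3/16+o(1))h$. Finally, let $w=h-|U|<h/4$. The number of edges that are not inside $U$ is at least
\[
w\big((1/2-o(1))h-w/2\big)\ge(3/8-o(1))hw\ge1+wr/h,
\]
and so $e_H(U)\le|U|r/h-1$. In each case \eqref{eq:balanced} holds for large $h$.
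\end{proof}

\subsection{Arbitrary losing sets}

If the losing sets are large, blind choices are likely to hit the target. Enforcer therefore avoids the marked elements on purpose. This reveals a little about their location, and we keep track of how much.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $p=m/|X|$ and $\rho^*=16p$. By assumption,
\begin{equation}\label{eq:rho}
b\rho^*(1+\log m)\le1/4.
\end{equation}
Enforcer marks a uniformly random $m$-element set $R\subseteq X$. He maintains a set $U$, which initially equals $X$, and we write $k=|R\cap U|$ and $\rho=k/|U|$. He uses two kinds of steps. In a \emph{test} he tests one element of $U$ and removes it from $U$. In a \emph{payment} he chooses a uniformly random $b$-element subset of $U\setminus R$ and removes it from $U$. He proceeds as follows.

\begin{itemize}
\item[(1)] After each move of Avoider he tests, one at a time and in the fixed order, all her elements that are still in $U$. Afterwards $U$ is the set of free elements.
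\item[(2)] He makes a payment, and lets $S$ be the chosen set.
\item[(3)] He tests $x(S)$. If the test is negative, he adds $x(S)$ to $S$ and repeats (3). If it is positive, he claims $S$.
\end{itemize}

The process stops as soon as $k=0$ or $\rho>\rho^*$. If $\rho>\rho^*$, Enforcer forfeits. If $k=0$, he plays arbitrarily from then on, after first claiming $S$ if the last step was a test in (3).

\medskip

\textbf{Strategy discussion:}
Before each step we have $k\ge1$ and, by \eqref{eq:rho}, $|U|\ge k/\rho^*\ge4bk$. So every payment is possible, and $U$ never becomes empty. In (3) a marked free element lies outside $S$, so $x(S)$ is defined and belongs to $U$. An element with a positive test either belongs to Avoider already or is claimed in her next move. Hence, if the process stops with $k=0$, then Avoider obtains all of $R$.

\begin{claim}\label{clm:density}
Enforcer forfeits with probability at most $1/8$.
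\end{claim}

\begin{proof}
Given the outcomes of all steps so far, $R\cap U$ is a uniformly random $k$-element subset of $U$. This is true at the start. It is preserved by a test, since the tested element is determined by the earlier outcomes. It is preserved by a payment with outcome $S$, since every $k$-element subset of $U\setminus S$ leads to this outcome with the same probability.

A test is thus positive with probability $k/|U|$, and the expected value of $\rho$ after it is
\[
\frac{k-k/|U|}{|U|-1}=\frac{k}{|U|}.
\]
A payment multiplies $\rho$ by $(1-b/|U|)^{-1}$. Let $P$ be the product of these factors over all payments so far. Then $\rho/P$, kept constant after the process stops, is a non-negative martingale with initial value $p$.

At each payment we have $b/|U|\le b\rho^*/k\le1/4$. Between two payments there is a positive test, so the payments occur at distinct values $k\in\{1,\dots,m\}$. Using $(1-z)^{-1}\le\exp(2z)$ for $0\le z\le1/4$, and then \eqref{eq:rho}, we get that at all times
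\[
P\le\exp\Big(2b\rho^*\sum_{k=1}^m\frac1k\Big)\le\exp(1/2)<2.
\]
So $\rho>16p$ implies $\rho/P>8p$. By Lemma~\ref{lem:maximal}, this has probability at most $1/8$.
\end{proof}

The set $R$ contains a losing set with probability at least $1/2$. Hence Enforcer wins with probability at least $3/8$, and Lemma~\ref{lem:determinacy} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factor}]
Let $r=\binom k2$. Johansson, Kahn and Vu~\cite{JKV} proved that, for some constant $C=C(k)$, a uniformly random graph with $n$ vertices and $\lceil Cn^{2-2/k}(\log n)^{1/r}\rceil$ edges contains a $K_k$-factor with probability $1-o(1)$ when $k$ divides $n$. Theorem~\ref{thm:general} now gives the lower bound.

For the upper bound, let $b\ge2krn^{2/k}$ and apply Lemma~\ref{lem:avoider} to the copies of $K_k$. Before her last move Avoider owns at most $n^k(r/b)^r\le n/(2k)$ of them. To complete a factor with one more edge she would need at least $n/k-1$.
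\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

We have determined the order of $f_H(n)$ whenever $m(H-e)$ is the same for all edges $e$. For other graphs the lower bound in Theorem~\ref{thm:H} need not be tight. Let $H$ be the path with three edges, so that $m^+(H)=2/3$ and $m^-(H)=1/2$, and let $b\le n^2/5$. Enforcer fixes an edge $uv$ of Avoider's first move, and claims $b$ edges that avoid $u$ and $v$ if she has no other edge yet. Once she has a second edge, either she has lost or some free edge at $u$ or $v$ would complete a copy of $H$. In the latter case she has at most $n$ edges, so Enforcer can claim all other free edges. Hence $f_H(n)=\Theta(n^2)$. The strategy of Theorem~\ref{thm:criterion} misses this, because it lets Avoider decide which edge of the target is left to the end.

\begin{problem}
Determine the order of $f_H(n)$ for graphs $H$ with $m^-(H)<m^+(H)$.
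\end{problem}

The logarithm in Theorem~\ref{thm:general} is the sum $\sum_{k\le m}1/k$, and it arises because Enforcer spreads his payments over the whole board. The stationary distribution in Theorem~\ref{thm:criterion} avoids this loss, but at the price of a factor that depends on the size of the losing sets. We expect that neither loss is necessary, which would match Nenadov's theorem~\cite{N2} for Waiter-Client games.

\begin{conjecture}
There is an absolute constant $c>0$ such that, under the assumption of Theorem~\ref{thm:general}, Enforcer wins whenever $b\le c|X|/m$.
\end{conjecture}

\end{document}
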